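\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ee}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\dH}{\dot H}
\newcommand{\tu}{\tilde u}
\newcommand{\tb}{\tilde b}
\newcommand{\tU}{\widetilde U}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent\textbf{Proof: }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the mixed 3D-2D asymptotics\\ for the rotating magnetohydrodynamic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Charve and Ngo on the rotating magnetohydrodynamic (MHD)
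system with large data made of a 2D part and a 3D part: for fast rotation the strong solution is
global, and it approaches in $L^2L^\infty$, at an explicit rate, a 2D-MHD flow completed by a 3D
magnetic field.

The proof is one bootstrap with three steps. It needs no wave corrector, no paraproduct and no
anisotropic Strichartz estimate, and it allows larger data. The same tools give the convergence
rates for weak solutions.
\end{abstract}
\textbf{MSC: }35B40, 35Q35, 76D03, 76U05, 76W05\\
\textbf{Keywords: }Magnetohydrodynamics, fast rotation, Strichartz estimates, induction equation.

\section{Introduction}

\subsection{The rotating MHD system}

In a frame that rotates about $e_3=(0,0,1)$, the velocity $u_\ee$ and the magnetic field $b_\ee$ of a
conducting incompressible fluid filling $\R^3$ satisfy
\begin{equation}\label{MHD}\tag{$MHD_\ee$}
\begin{cases}
\p_t u_\ee-\nu\D u_\ee+\frac1\ee u_\ee\wedge e_3+u_\ee\cdot\n u_\ee-b_\ee\cdot\n b_\ee=-\n p_\ee,\\
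\p_t b_\ee-\nu'\D b_\ee=\n\wedge(u_\ee\wedge b_\ee),\\
\dv u_\ee=\dv b_\ee=0.
\end{cases}
\end{equation}
Here $\nu,\nu'>0$ are fixed and $\ee\in]0,1]$ is the Rossby number. We write $U_\ee=(u_\ee,b_\ee)$.

When $b_\ee=0$, Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} showed that fast rotation
disperses the finite energy part of the velocity, so that only a flow depending on $x_h=(x_1,x_2)$
survives. Iwabuchi and Takada \cite{IT} and Koh, Lee and Takada \cite{KLT} obtained global solutions
for data of size $\ee^{-\delta/2}$ in $\dH^{\frac12+\delta}$.

The Coriolis force does not act on $b_\ee$, and this is the new difficulty in \eqref{MHD}. For data
that decay in all directions, global strong solutions were built by Ahn, Kim and Lee \cite{AKL}, Kim
\cite{Kim}, and Takada and Yoneda \cite{TY}. Charve and Ngo \cite{CN} identified the limit, with
rates, for data that also have a two-dimensional part. Charve \cite{Ch} then improved their exponents
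by refining the same method. He also reports there a result of Ohyama and Yoneda, who obtain the
limit in $\R^2\times\mathbb T$ by a fixed point argument, for fixed critical data and without a rate.
Our purpose is to prove the results of \cite{CN} by a much shorter route.

\subsection{Statement of the results}

\subsubsection{The limit systems}

The initial data are
\begin{equation}\label{data}
U_{\ee|t=0}=\big(\tu_0(x_h)+v_0(x),\ \tb_0(x_h)+c_0(x)\big),\qquad \|(\tu_0,\tb_0)\|_{L^2(\R^2)}\leq C_0 .
\end{equation}
All four fields have three components and are divergence-free, and they may depend on $\ee$. Let
$\tU=(\tu,\tb)(t,x_h)$ and $c(t,x)$ solve
\begin{equation}\label{lim2D}
\begin{cases}
\p_t\tu-\nu\D\tu+\tu\cdot\n\tu-\tb\cdot\n\tb=-\n\tilde q(t,x_h),\qquad \dv\tu=0,\\
\p_t\tb-\nu'\D\tb=\n\wedge(\tu\wedge\tb),\qquad \tU_{|t=0}=(\tu_0,\tb_0),
\end{cases}
\end{equation}
\begin{equation}\label{limc}
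\p_tc-\nu'\D c=\n\wedge(\tu\wedge c),\qquad c_{|t=0}=c_0 .
\end{equation}
Omitting the index $\ee$, we put
$$
V=(v,B)=U_\ee-\tU,\qquad d=B-c,\qquad D=(v,d)=U_\ee-(\tu,\tb+c),
$$
and $V_0=(v_0,c_0)$. The quantity to be estimated is $D$.

Let $E^\sigma_T=\mathcal C([0,T];\dH^\sigma)\cap L^2(0,T;\dH^{\sigma+1})$, with norm
$\|f\|_{L^\infty_T\dH^\sigma}+\|f\|_{L^2_T\dH^{\sigma+1}}$. The index $T$ is dropped when the time
interval is $\R_+$. A solution is \emph{weak} if $V$ solves the projected system \eqref{eqV} below in
the sense of distributions and $\|V\|_{E^0}<\infty$ (strong continuity in time is not required). It is
\emph{strong} on $[0,T]$ if $V\in E^{1/2}_T$. Constants $C$ depend on $\nu,\nu',C_0$ and on the
exponents involved, never on $\ee$ or $T$.

\subsubsection{Weak solutions}

\begin{thm}[Existence]\label{ThLeray}
If $V_0\in L^2(\R^3)$, there is a global weak solution with
$\|V\|_{E^0}+\|D\|_{E^0}\leq C\|V_0\|_{L^2}$.
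\end{thm}

\begin{thm}[Convergence]\label{ThWeak}
Consider any weak solution with $\|V_0\|_{L^2}+\|D\|_{E^0}\leq C_1$. The following estimates hold,
with constants that also depend on $C_1$.
\begin{enumerate}
\item For $r\in]2,6[$, $\alpha_r=\max(2,\frac{4r}{5(r-2)})$ and $\beta_r=\max(1,\frac{2r}{3r-5})$,
\begin{equation}\label{weak1}
\|v\|_{\widetilde L^{\alpha_r}\dot B^0_{r,2}+\widetilde L^{\beta_r}\dot B^0_{r,2}}
\leq C\ee^{\frac1{2r}\min(r-2,\,3-\frac r2)}.
\end{equation}
For $r\in]2,6]$, $\delta_r=\frac1{4r}\max(10-3r,\frac57(6-r))$ and
$m_r=\frac1{2r}\min(r-2,\frac17(6-r))$,
\begin{equation}\label{weak2}
\|v\|_{L^2_TL^r}\leq C\max(1,T)^{\delta_r}\ee^{m_r}.
\end{equation}
\item We have $\|d\|_{L^2_T(L^2+L^3)}\leq C\max(1,T)^{\delta_3}\ee^{1/14}$. In particular $d\to0$ in
$L^2_{loc}(\R_+;L^r_{loc})$ as $\ee\to0$, for every $r\in]2,6[$.
\end{enumerate}
\end{thm}

\subsubsection{Strong solutions}

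The main result is the following.

\begin{thm}[Global existence and convergence]\label{ThStrong}
Let $\delta\in]0,\frac12[$ and $s=\frac12+\delta$. There is $K=K(\nu,\nu',C_0,\delta)$ such that if
$V_0\in\dH^{1/2}\cap\dH^s$ and
\begin{equation}\label{rho}
\rho:=K\,\ee^{\delta/2}\,\|V_0\|_{\dH^s}\,\exp\big(K\|c_0\|_{\dH^{1/2}}^2\big)\leq\tfrac12,
\end{equation}
then \eqref{MHD} has a unique global strong solution. It satisfies $V\in E^{1/2}\cap E^s$ and
\begin{equation}\label{main}
\|D\|_{L^2L^\infty}+\|D\|_{L^4L^6}\leq\rho .
\end{equation}
In particular, for any $\gamma\in[0,\frac\delta2[$, $k\in]0,1[$ and $K_0\geq1$, there is $\ee_0>0$
such that, if $\ee\leq\ee_0$ and
\begin{equation}\label{hypCN}
\|v_0\|_{\dH^s}\leq C_0\ee^{-\gamma},\qquad \|c_0\|_{H^s}\leq(K_0|\ln\ee|)^{1/4},
\end{equation}
the solution is global and
$\|U_\ee-(\tu,\tb+c)\|_{L^2L^\infty}\leq\ee^{k(\frac\delta2-\gamma)}$.
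\end{thm}

\begin{rem}\label{RemComp}\rm
\begin{enumerate}
\item Theorem 1.3 of \cite{CN} is the case $\delta\leq\frac16$, $\gamma\leq\frac5{12}\delta$,
$k=\frac1{18}$ of the last statement. It assumes in addition that $\tu_0,\tb_0\in H^\delta$, that
$v_0\in\dH^{\frac12-\delta}$, and a bound on $v_0$ in a second Sobolev norm. As in the proof given
there, the constants depend on the size of the 2D data. Theorem \ref{ThStrong} also covers the
improvements of \cite[Theorem 1.2]{Ch}, see Remark \ref{RemCh}.

Theorems \ref{ThLeray} and \ref{ThWeak} are Theorems 1.1 and 1.2 of \cite{CN}, with $c_0\in L^2$
instead of $H^{1/2}$ and with a rate for the magnetic field. We do not discuss the pressure.

\item The proofs in \cite{CN,Ch} subtract a linear wave $W_\ee$ from $v$ and aim at showing that
$(v-W_\ee,d)$ is small in Sobolev norms. This involves twenty-seven source terms, a 2D-3D paraproduct
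and two families of Strichartz estimates. Here no Sobolev norm has to be small. We run the following
loop.
\begin{itemize}
\item[(i)] A bound on $V$ in $L^2L^\infty$ bounds the whole nonlinearity in $L^2\dH^{s-1}$.
\item[(ii)] The Strichartz estimate, applied to $v$ itself, then makes $v$ small in
$L^2L^\infty\cap L^4L^6$.
\item[(iii)] The induction equation passes this smallness from $v$ to $d$, in the same norm.
\end{itemize}

\item The smallness of $(v-W_\ee,d)$ in $E^{1/2}$ is stated in \cite[Theorem 5.2]{CN} as an
intermediate estimate. We do not reprove it, because it fails for some admissible data, as does the
anisotropic Strichartz estimate used to derive it (Section \ref{SecCounter}). The other conclusions of
that theorem, global existence and the $L^2L^\infty$ rate, are contained in Theorem \ref{ThStrong}.

\item The limit systems and the unknown $D$ come from \cite{CN}. Combining (i) and (ii) is a known
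strategy, used by Danchin \cite{Dan} for the low Mach number limit and in \cite{Dut,KLT2} for inviscid
rotating fluids. Lebesgue norms of the magnetic field already appear in \cite{AKL}. The product law
\eqref{prod} is a form of the one in \cite{CDGG}. The decay estimate \eqref{disp} is due to Koh, Lee
and Takada \cite{KLT,KLT2}. We prove it by one integration by parts in the polar angle, a familiar
device for this phase (see for instance \cite{RT}). Summing Strichartz estimates over short time
intervals is also classical, see \cite{BGT}. Our contribution is step (iii) in the presence of a large
2D flow, and the observation that it closes the loop.
\end{enumerate}
\end{rem}

\subsection{Outline of the article}

Section 2 sets up the equations and states three estimates, which are proved in the appendix. Section
3 treats weak solutions. Section 4 proves Theorem \ref{ThStrong} and does not use Section 3. No result
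of \cite{CN,Ch} is used.

\section{The limit system}

\subsection{Change of unknown function}

System \eqref{lim2D} has a unique global solution in $E^0(\R^2)$, and it satisfies the energy
inequality. Indeed the horizontal components solve the classical 2D-MHD system \cite{DL,ST}, and the
vertical ones solve a linear parabolic system with the same energy cancellation. By Ladyzhenskaya's
inequality,
\begin{equation}\label{Theta}
\Theta(t):=\|\tU(t)\|_{L^4(\R^2)}^2+\|\n\tU(t)\|_{L^2(\R^2)}\quad\text{satisfies}\quad
\|\Theta\|_{L^2(\R_+)}\leq C .
\end{equation}
No other bound on $\tU$ will be needed.

Let $\bP$ be the Leray projector. For $U=(u,b)$ and $U'=(u',b')$ put
$$
Q(U,U')=(u\cdot\n u'-b\cdot\n b',\ u\cdot\n b'-b\cdot\n u'),\qquad MV=Q(\tU,V)+Q(V,\tU),
$$
and $AV=(-\nu\D v+\frac1\ee\bP(v\wedge e_3),-\nu'\D B)$. Since $\tu\wedge e_3$ is curl-free, it is a
gradient, and \eqref{MHD} is equivalent to
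\begin{equation}\label{eqV}
\p_tV+AV=N(V):=-\bP\big(Q(V,V)+MV\big),\qquad V_{|t=0}=V_0 .
\end{equation}
The Coriolis term is skew-adjoint. So, with $\nu_0=\min(\nu,\nu')$, the divergence-free solution of
$\p_tV+AV=F$ satisfies
\begin{gather}
\tfrac12\tfrac{d}{dt}\|V\|_{\dH^\sigma}^2+\nu_0\|\n V\|_{\dH^\sigma}^2
\leq\|F\|_{\dH^{\sigma-1}}\|\n V\|_{\dH^\sigma},\label{en1}\\
\|V\|_{E^\sigma_T}\leq C\big(\|V(0)\|_{\dH^\sigma}+\|F\|_{L^2_T\dH^{\sigma-1}}\big).\label{en2}
\end{gather}

For the magnetic fields we use Duhamel's formula. Define
$$
J(y,z)(t)=\int_0^te^{\nu'(t-\tau)\D}\,\n\wedge(y\wedge z)(\tau)\,d\tau .
$$
As $u_\ee\wedge b_\ee-\tu\wedge(\tb+c)=\tu\wedge d+v\wedge(\tb+B)$ and $d(0)=0$, we have
\begin{equation}\label{eqcd}
c-J(\tu,c)=e^{\nu't\D}c_0,\qquad\quad d-J(\tu,d)=-J(\tb,v)-J(B,v).
\end{equation}
The second identity is the key one: its right-hand side is linear in $v$.

\subsection{Three estimates}

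\begin{lem}[Products]\label{LemProd}
Let $V,V'$ be divergence-free. For $\sigma\in[\frac12,1[$,
\begin{equation}\label{estQ}
\|Q(V,V')\|_{\dH^{\sigma-1}}\leq
C\big(\|V\|_{L^\infty}\|V'\|_{\dH^\sigma}+\|V'\|_{L^\infty}\|V\|_{\dH^\sigma}\big).
\end{equation}
For $\sigma\in\{0\}\cup[\frac12,1[$ and any $\eta>0$,
\begin{equation}\label{estM}
\|MV\|_{\dH^{\sigma-1}}\leq\eta\|\n V\|_{\dH^\sigma}+C_\eta\,\Theta(t)\|V\|_{\dH^\sigma}.
\end{equation}
\end{lem}

By \eqref{Theta} and \eqref{estM}, the operator $M:E^\sigma(I)\to L^2(I;\dH^{\sigma-1})$ is bounded
uniformly in the time interval $I$, and its norm tends to zero with the length of $I$.

\begin{lem}[Induction equation]\label{LemInd}
Let $2\leq p<\infty$. Let $Z$ be $L^r(\R^3)$ with $2\leq r\leq\infty$, or $Z=L^2+L^3$. Let $Y$ be
$L^6(\R^3)$, or $L^4(\R^2)$ for functions of $x_h$. For all $z\in L^p_TZ$,
\begin{gather}
\|J(y,z)\|_{L^p_TZ}\leq C\|y\|_{L^4_TY}\|z\|_{L^p_TZ},\label{estJ}\\
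\|z\|_{L^p_TZ}\leq C\|z-J(\tu,z)\|_{L^p_TZ}.\label{resolv}
\end{gather}
\end{lem}

\begin{lem}[Strichartz estimate]\label{LemStri}
Let $f_0$ and $F$ be divergence-free, and let $f$ solve
\begin{equation}\label{LRF}
\p_tf-\nu\D f+\tfrac1\ee\bP(f\wedge e_3)=F,\qquad f_{|t=0}=f_0 .
\end{equation}
Let $1\leq\ell\leq p<\infty$, $2\leq r\leq\infty$, $\kappa=1-\frac2r$, and let
$0\leq a\leq\frac\kappa2$ with $a<\min(\frac1p,\frac12)$. Then for all $\ee>0$ and $j\in\Z$,
\begin{equation}\label{Stri}
\|\ddj f\|_{L^p_TL^r}\leq C(4^j\ee)^a\,2^{j(\frac{3\kappa}2-\frac2p)}
\Big(\|\ddj f_0\|_{L^2}+2^{-j(2-\frac2\ell)}\|\ddj F\|_{L^\ell_TL^2}\Big).
\end{equation}
\end{lem}

\subsection{The limit magnetic field}

The right-hand side of \eqref{limc} is, up to sign, the magnetic component of $M(0,c)$. Hence
\eqref{en2} and a contraction on short intervals solve \eqref{limc} uniquely and globally. By
\eqref{en1}, \eqref{estM} and Gronwall's lemma,
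\begin{equation}\label{estc}
\|c\|_{E^\sigma}\leq C\|c_0\|_{\dH^\sigma},\qquad\sigma\in\{0\}\cup[\tfrac12,1[ .
\end{equation}

\section{Weak solutions}

\subsection{Proof of Theorem \ref{ThLeray}}

Let $P_n$ be the spectral cut-off to $|\xi|\leq n$. Solve the ordinary differential equation
$\p_tV_n+AV_n=P_nN(V_n)$, $V_n(0)=P_nV_0$, among the divergence-free fields of $P_nL^2$. As
$(Q(V_n,V_n)|V_n)_{L^2}=0$, estimate \eqref{estM} with $\sigma=0$ gives
$$
\tfrac{d}{dt}\|V_n\|_{L^2}^2+\nu_0\|\n V_n\|_{L^2}^2\leq C\Theta^2\|V_n\|_{L^2}^2 .
$$
So $V_n$ is global and $\|V_n\|_{E^0}\leq C\|V_0\|_{L^2}$. For fixed $\ee$, $\p_tV_n$ is then bounded
in $L^{4/3}_{loc}H^{-1}$. By the Aubin--Lions lemma a subsequence converges in
$L^2_{loc}(\R_+\times\R^3)$, and also weakly. This suffices to pass to the limit in $V_n\otimes V_n$
and in the linear terms. The bound on $D$ follows from \eqref{estc}. $\blacksquare$

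\subsection{Proof of Theorem \ref{ThWeak}: velocity}

By \eqref{estc}, $\|V\|_{E^0}\leq C$. Therefore $Q(V,V)$ is bounded in
$L^1L^{3/2}\subset L^1\dH^{-1/2}$ and $MV$ is bounded in $L^2\dH^{-1}$. Write $v=v^1+v^2$, where both
parts solve \eqref{LRF}: $v^1$ has zero data and the force coming from $Q(V,V)$, and $v^2$ has data
$v_0$ and the force coming from $MV$. With $\kappa=1-\frac2r$, put
$$
a_1=\min\big(\tfrac\kappa2,\tfrac34-\tfrac{3\kappa}4\big),\qquad
a_2=\min\big(\tfrac\kappa2,\tfrac12-\tfrac{3\kappa}4\big)=\tfrac1{2r}\min\big(r-2,3-\tfrac r2\big).
$$
Then $\frac1{\beta_r}=\frac14+\frac{3\kappa}4+a_1$ and $\frac1{\alpha_r}=\frac{3\kappa}4+a_2$. Apply
\eqref{Stri} to $v^1$ with $(\ell,p,a)=(1,\beta_r,a_1)$, and to $v^2$ with
$(\ell,p,a)=(2,\alpha_r,a_2)$. Taking $\ell^2$ norms in $j$, with Minkowski's inequality for $v^1$, we
get
$$
\|v^1\|_{\widetilde L^{\beta_r}\dot B^0_{r,2}}\leq C\ee^{a_1}\|Q(V,V)\|_{L^1\dH^{-1/2}},\qquad
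\|v^2\|_{\widetilde L^{\alpha_r}\dot B^0_{r,2}}\leq C\ee^{a_2}\big(\|v_0\|_{L^2}+\|MV\|_{L^2\dH^{-1}}\big).
$$
Since $a_1\geq a_2$, this proves \eqref{weak1}.

If $r\leq\frac52$, then $a_1=a_2=m_r$ and $2\leq\beta_r\leq\alpha_r$, with
$\frac12-\frac1{\alpha_r}=\delta_r$. So \eqref{weak2} follows from \eqref{emb} and H\"older's
inequality in time. If $\frac52\leq r\leq6$, interpolate the case $r=\frac52$, with weight
$\frac{5(6-r)}{7r}$, and the energy bound $\|v\|_{L^2L^6}\leq C$.

\subsection{Proof of Theorem \ref{ThWeak}: magnetic field}

The operator $\n e^{\nu't\D}$ maps $L^{3/2}$ to $L^2$ with norm $Ct^{-3/4}$, and $B$ is bounded in
$L^4L^3$ by the energy. Hence \eqref{HLS} and \eqref{estJ} give
$$
\|J(B,v)\|_{L^2_TL^2}\leq C\|B\wedge v\|_{L^{4/3}_TL^{3/2}}\leq C\|v\|_{L^2_TL^3},\qquad
\|J(\tb,v)\|_{L^2_TL^3}\leq C\|v\|_{L^2_TL^3}.
$$
By \eqref{eqcd} and \eqref{resolv}, $\|d\|_{L^2_T(L^2+L^3)}\leq C\|v\|_{L^2_TL^3}$. We conclude with
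\eqref{weak2}, as $m_3=\frac1{14}$. In particular $d\to0$ in $L^2_TL^2_{loc}$, and interpolation with
the bound in $L^2L^6$ gives the last claim. $\blacksquare$

\section{Strong solutions}

\subsection{Local existence and energy estimate}

\begin{prop}\label{PropLoc}
Let $V_0\in\dH^{1/2}\cap\dH^s$. System \eqref{eqV} has a maximal solution on an interval $[0,T^*[$.
For $T<T^*$ it belongs to $E^{1/2}_T\cap E^s_T$, it is the only solution in $E^{1/2}_T$, and for
$\sigma\in\{\frac12,s\}$,
\begin{equation}\label{energy}
\|V\|_{E^\sigma_T}+\|N(V)\|_{L^2_T\dH^{\sigma-1}}
\leq C\|V_0\|_{\dH^\sigma}\exp\big(C\|V\|_{L^2_TL^\infty}^2\big).
\end{equation}
If $\|V\|_{L^2_TL^\infty}$ stays bounded as $T\to T^*$, then $T^*=\infty$.
\end{prop}

\pf By \eqref{Agmon}, $\|V\|_{L^2(I;L^\infty)}\leq C|I|^{\delta/2}\|V\|_{E^s(I)}$. With \eqref{en2} and
Lemma \ref{LemProd}, this shows that Picard's iteration contracts in $E^{1/2}(I)\cap E^s(I)$ when $I$
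is short. The admissible length depends only on $\Theta$ and on the norm of the data in
$\dH^{1/2}\cap\dH^s$. So the solution continues as long as this norm stays bounded.

If $V,V'$ are two solutions in $E^{1/2}_T\subset L^4_T\dH^1$, then
$$
\|Q(V,V)-Q(V',V')\|_{L^{3/2}}\leq C\big(\|V\|_{\dH^1}+\|V'\|_{\dH^1}\big)\|V-V'\|_{\dH^1}.
$$
As $L^{3/2}\subset\dH^{-1/2}$, estimate \eqref{en2} gives $V=V'$ on successive short intervals.

Finally, Lemma \ref{LemProd} gives
\begin{equation}\label{estN}
\|N(V)\|_{\dH^{\sigma-1}}\leq\tfrac{\nu_0}2\|\n V\|_{\dH^\sigma}
+C\big(\Theta+\|V\|_{L^\infty}\big)\|V\|_{\dH^\sigma}.
\end{equation}
Inserting this in \eqref{en1}, we find
$$
\tfrac{d}{dt}\|V\|_{\dH^\sigma}^2+\tfrac{\nu_0}2\|\n V\|_{\dH^\sigma}^2
\leq C\big(\Theta^2+\|V\|_{L^\infty}^2\big)\|V\|_{\dH^\sigma}^2 .
$$
Gronwall's lemma bounds $\|V\|_{E^\sigma_T}$, and \eqref{estN} then bounds $N(V)$. This proves
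\eqref{energy}, and with it the continuation criterion. $\blacksquare$

\subsection{Proof of Theorem \ref{ThStrong}}

Put $X_T=L^2_TL^\infty\cap L^4_TL^6$, with the sum of the two norms, and $R=\|c_0\|_{\dH^{1/2}}$. For
$T<T^*$ both $V$ and $c$ lie in $E^{1/2}_T\cap E^s_T\subset X_T$. By \eqref{eqcd}, \eqref{resolv} and
\eqref{heat},
$$
\|c\|_{X_T}\leq C\|e^{\nu't\D}c_0\|_{X_T}\leq CR .
$$
Let $T<T^*$ be such that $\|D\|_{X_T}\leq1$, so that $\|V\|_{X_T}\leq1+CR$.

\medskip
\noindent\textbf{Step 1: the nonlinearity is bounded.} By \eqref{energy},
$$
\Lambda:=\|v_0\|_{\dH^s}+\|N(V)\|_{L^2_T\dH^{s-1}}\leq Ce^{CR^2}\|V_0\|_{\dH^s}.
$$

\noindent\textbf{Step 2: the velocity is small.} The field $v$ solves \eqref{LRF}, the force being the
velocity component of $N(V)$. For $(p,r)=(2,\infty)$ and for $(p,r)=(4,6)$ we have
$\frac{3\kappa}2-\frac2p=\frac12$, and every $a\in[0,\frac14[$ is allowed in Lemma \ref{LemStri}. With
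$\ell=2$ it gives
$$
\|\ddj v\|_{X_T}\leq C(4^j\ee)^a\,2^{-j\delta}\Lambda .
$$
Take $a=0$ when $4^j\ee\geq1$, and a fixed $a\in]\frac\delta2,\frac14[$ when $4^j\ee<1$. The two sums
over $j$ are geometric and are dominated by the terms with $2^j\simeq\ee^{-1/2}$. Hence
$$
\|v\|_{X_T}\leq C\ee^{\delta/2}\Lambda .
$$

\noindent\textbf{Step 3: the magnetic error is small.} By \eqref{eqcd} and Lemma \ref{LemInd},
$$
\|d\|_{X_T}\leq C\big(\|\tb\|_{L^4L^4(\R^2)}+\|B\|_{L^4_TL^6}\big)\|v\|_{X_T}\leq C(1+R)\|v\|_{X_T}.
$$

\noindent\textbf{Conclusion.} Choose $K$ large enough in \eqref{rho}. The three steps show that
$$
\|D\|_{X_T}\leq1\quad\Longrightarrow\quad\|D\|_{X_T}\leq\rho\leq\tfrac12 .
$$
The function $T\mapsto\|D\|_{X_T}$ is continuous on $[0,T^*[$ and vanishes at $0$, so it never exceeds
$\rho$. Thus $\|V\|_{X_T}\leq1+CR$ for all $T<T^*$. Proposition \ref{PropLoc} gives $T^*=\infty$ and
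$V\in E^{1/2}\cap E^s$, and \eqref{main} follows.

Under \eqref{hypCN} we have
$$
\rho\leq K\ee^{\delta/2}\big(C_0\ee^{-\gamma}+(K_0|\ln\ee|)^{1/4}\big)
\exp\big(K\sqrt{K_0|\ln\ee|}\big)=\ee^{\frac\delta2-\gamma-o(1)} .
$$
So $\rho\leq\ee^{k(\frac\delta2-\gamma)}\leq\frac12$ when $\ee$ is small. $\blacksquare$

\begin{rem}\label{RemCh}\rm
The last computation still works if $\|c_0\|_{H^s}^2\leq\eta|\ln\ee|$ with
$K\eta<(1-k)(\frac\delta2-\gamma)$. If $c_0$ is bounded in $H^s$ and
$\|v_0\|_{\dH^s}\leq m_0\ee^{-\delta/2}$, then $\rho\leq C(m_0+\ee^{\delta/2})$. Moreover Steps 2 and 3
apply in $L^pL^r$ whenever $2\leq p<\frac2\delta$ and $\frac2p+\frac3r=1$: take
$a\in]\frac\delta2,\frac1p[$ and note that $\frac1p\leq\frac\kappa2$. They give
$\|D\|_{L^pL^r}\leq C_p\,\rho$. This recovers both parts of \cite[Theorem 1.2]{Ch}.
\end{rem}

\section{Appendix}

\subsection{Notations and classical inequalities}

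We denote by $\ddj$ the homogeneous dyadic blocks, and by
$\|f\|_{\widetilde L^p\dot B^0_{r,2}}$ the $\ell^2(\Z)$ norm of $(\|\ddj f\|_{L^pL^r})_j$. Besides
Sobolev embeddings we use the following facts from \cite[Chapters 1 and 2]{BCD}:
\begin{align}
\|f\|_{L^\infty(\R^3)}&\leq C\|f\|_{\dH^s}^{\delta}\|f\|_{\dH^{s+1}}^{1-\delta},
&&s=\tfrac12+\delta,\ \ 0<\delta<1,\label{Agmon}\\
\|e^{t\D}f\|_{L^pL^r}&\leq C\|f\|_{\dH^{1/2}(\R^3)},
&&2\leq p<\infty,\ \ \tfrac2p+\tfrac3r=1,\label{heat}\\
\big\||t|^{-3/4}*g\big\|_{L^p(\R)}&\leq C\|g\|_{L^q(\R)},
&&2\leq p<\infty,\ \ \tfrac1q=\tfrac1p+\tfrac14,\label{HLS}\\
\|f\|_{L^pL^r}&\leq C\|f\|_{\widetilde L^p\dot B^0_{r,2}},
&&2\leq p,r<\infty.\label{emb}
\end{align}
Inequality \eqref{heat} combines the embedding $\dH^{1/2}\subset\dot B^{-2/p}_{r,p}$ with the heat
characterization of Besov spaces \cite[Theorem 2.34]{BCD}. Inequality \eqref{HLS} is that of Hardy,
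Littlewood and Sobolev.

\subsection{Product laws: proof of Lemma \ref{LemProd}}

For $0<\sigma<1$, $\|f\|_{\dH^\sigma}^2$ is a constant multiple of
$\iint|f(x)-f(x')|^2|x-x'|^{-3-2\sigma}dx\,dx'$. Therefore
$\|fg\|_{\dH^\sigma}\leq\|f\|_{L^\infty}\|g\|_{\dH^\sigma}+\|g\|_{L^\infty}\|f\|_{\dH^\sigma}$. As $Q$
can be written in divergence form, this proves \eqref{estQ}.

For $0\leq\alpha<1$, Sobolev's inequality in each horizontal plane gives
$\dH^\alpha(\R^3)\subset L^2(\R_{x_3};L^{2/(1-\alpha)}(\R^2))$. By H\"older's inequality and duality,
for $\alpha,\beta\in[0,1[$ and $\tilde f=\tilde f(x_h)$,
\begin{equation}\label{prod}
\|\tilde fg\|_{\dH^{-\beta}(\R^3)}\leq C\|\tilde f\|_{L^{2/(\alpha+\beta)}(\R^2)}\|g\|_{\dH^\alpha(\R^3)} .
\end{equation}
If $\frac12\leq\sigma<1$, take $\beta=1-\sigma$, with $\alpha=\sigma-\frac12$ in $Q(\tU,V)$ and
$\alpha=\sigma$ in $Q(V,\tU)$. If $\sigma=0$, use the divergence form and
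$(\alpha,\beta)=(\frac12,0)$. In both cases
$$
\|MV\|_{\dH^{\sigma-1}}\leq C\|\tU\|_{L^4}\|V\|_{\dH^{\sigma+1/2}}+C\|\n\tU\|_{L^2}\|V\|_{\dH^\sigma}.
$$
Since $\|V\|_{\dH^{\sigma+1/2}}^2\leq\|V\|_{\dH^\sigma}\|\n V\|_{\dH^\sigma}$, Young's inequality gives
\eqref{estM}. $\blacksquare$

\subsection{The induction equation: proof of Lemma \ref{LemInd}}

Let $\Gamma_t$ be the kernel of $e^{2\nu't\D}$. The kernel of $\n e^{\nu't\D}$ is bounded by
$Ct^{-1/2}\Gamma_t$. By the Cauchy--Schwarz inequality,
$$
|e^{\nu't\D}\n\wedge(y\wedge z)|\leq Ct^{-1/2}\,(\Gamma_t*|y|^2)^{1/2}\,(\Gamma_t*|z|^2)^{1/2}.
$$
The heat flow maps both $L^3(\R^3)$ and $L^2(\R^2)$ to $L^\infty$ with norm $Ct^{-1/2}$, so
$\Gamma_t*|y|^2\leq Ct^{-1/2}\|y\|_Y^2$. It is also a contraction of $L^{r/2}$. Hence
$$
\|e^{\nu't\D}\n\wedge(y\wedge z)\|_Z\leq Ct^{-3/4}\|y\|_Y\|z\|_Z
$$
for $Z=L^r$, and by linearity in $z$ for $Z=L^2+L^3$. Now \eqref{estJ} follows from \eqref{HLS} and
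H\"older's inequality in time.

By \eqref{Theta} we can cut $[0,T]$ at times $0=t_0<\dots<t_n=T$, with $n\leq C$, so that on each piece
the $L^4L^4$ norm of $\tu$ times the constant of \eqref{estJ} is at most $\frac12$. Put
$z_i=\|z\|_{L^p(0,t_i;Z)}$. On $[0,t_i]$ we have
$$
J(\tu,z)=J(\tu,\mathbf 1_{t<t_{i-1}}z)+J(\mathbf 1_{t_{i-1}<t<t_i}\tu,z).
$$
Therefore $z_i\leq\|z-J(\tu,z)\|_{L^p_TZ}+Cz_{i-1}+\frac12z_i$. As $z_0=0$, induction on $i$ gives
\eqref{resolv}. $\blacksquare$

\subsection{Strichartz estimates: proof of Lemma \ref{LemStri}}

\textbf{Dispersion.} For $\psi\in\mathcal C_c^\infty(]0,\infty[)$ we claim that
\begin{equation}\label{disp}
\Big|\int_{\R^3}e^{i(x\cdot\xi+\tau\xi_3/|\xi|)}\psi(|\xi|)\,d\xi\Big|\leq\frac{C}{1+|\tau|}.
\end{equation}
The integral is clearly bounded. Write $\xi=\lambda\omega$ with
$\omega=(\sin\vartheta\cos\varphi,\sin\vartheta\sin\varphi,\cos\vartheta)$, and let
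$\Psi(w)=\int e^{i\lambda w}\psi(\lambda)\lambda^2d\lambda$, a Schwartz function on $\R$. The integral
equals
$$
\int_0^{2\pi}\!\!\int_0^\pi e^{i\tau\cos\vartheta}\,\Psi(x\cdot\omega)\sin\vartheta\,d\vartheta\,d\varphi
=\frac i\tau\int_0^{2\pi}\!\!\int_0^\pi\p_\vartheta\big(e^{i\tau\cos\vartheta}\big)\,
\Psi(x\cdot\omega)\,d\vartheta\,d\varphi .
$$
For fixed $\varphi$, the function $\vartheta\mapsto x\cdot\omega$ is a sinusoid, so $[0,\pi]$ splits
into at most two intervals on which it is monotone. Hence
$\int_0^\pi|\p_\vartheta(\Psi(x\cdot\omega))|\,d\vartheta\leq2\|\Psi'\|_{L^1}$ for every $x$. One
integration by parts proves \eqref{disp}.

\medskip
\noindent\textbf{Unit time intervals.} The change of variables $(t,x)\to(4^{-j}t,2^{-j}x)$ turns $\ee$
into $4^j\ee$ and reduces \eqref{Stri} to $j=0$. Extending $F$ by zero, we may take $T=\infty$.

On divergence-free fields, $\bP(\cdot\wedge e_3)$ has symbol $\frac{\xi_3}{|\xi|}(\cdot\wedge\omega)$,
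and $\cdot\wedge\omega$ is a rotation by a right angle in the plane $\omega^\perp$. So the group $G(t)$
generated by $-\frac1\ee\bP(\cdot\wedge e_3)$ acts as the multipliers $e^{\pm it\xi_3/(\ee|\xi|)}$ on
two orthogonal components.

Let $S(t)$ be the multiplier $e^{\pm it\xi_3/(\ee|\xi|)}\psi(|\xi|)$, where $\psi$ is real and equals
$1$ on the spectrum of $\dot\D_0$. Interpolating \eqref{disp}, applied to $\psi^2$, with Plancherel's
theorem, and using $2a\leq\kappa$, we get
$$
\|S(t)S(t')^*\|_{L^{r'}\to L^r}\leq C\big(1+|t-t'|/\ee\big)^{-\kappa}\leq C\ee^{2a}|t-t'|^{-2a}.
$$
Let $q=\max(p,2)$. Since $aq<1$, the function $|t|^{-2a}$ belongs to $L^{q/2}(-2,2)$. By Young's
inequality and the $TT^*$ argument, $S$ maps $L^2$ to $L^q(-1,1;L^r)$ with norm $C\ee^a$. Thus, for
divergence-free $g$ with spectrum in that of $\dot\D_0$,
\begin{equation}\label{unit}
\|G(t)g\|_{L^p(-1,1;L^r)}\leq C\ee^a\|g\|_{L^2}.
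\end{equation}

\noindent\textbf{Summation.} Let $g=\dot\D_0f$ and $H=\dot\D_0F$. For $t,t_0\in I=[n,n+1]$,
$$
g(t)=G(t-t_0)g(t_0)+\int_{t_0}^tG(t-\tau)\,(H+\nu\D g)(\tau)\,d\tau,
$$
and $\|\D g\|_{L^2}\leq C\|g\|_{L^2}$. Apply \eqref{unit} and Minkowski's inequality, then average over
$t_0\in I$:
$$
\|g\|_{L^p(I;L^r)}\leq C\ee^a\big(\|g\|_{L^1(I;L^2)}+\|H\|_{L^1(I;L^2)}\big).
$$
As $|I|=1$, we may replace $L^1$ by $L^\ell$ on the right. Since $\ell\leq p$, summing over $n$ gives
$$
\|g\|_{L^pL^r}\leq C\ee^a\big(\|g\|_{L^\ell L^2}+\|H\|_{L^\ell L^2}\big).
$$
Finally, for some $\mu>0$ the viscosity gives
$\|g(t)\|_{L^2}\leq e^{-\mu t}\|g(0)\|_{L^2}+\int_0^te^{-\mu(t-\tau)}\|H(\tau)\|_{L^2}\,d\tau$. Hence
$\|g\|_{L^\ell L^2}\leq C(\|g(0)\|_{L^2}+\|H\|_{L^\ell L^2})$, which proves \eqref{Stri}.
$\blacksquare$

\subsection{The Sobolev norm of the remainder need not be small}\label{SecCounter}

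This section justifies point 3 of Remark \ref{RemComp} and is not used elsewhere. When $c_0=0$, the
corrector $W_\ee$ of \cite{CN} is the solution of \eqref{LRF} with data $v_0$ and $F=0$.

\begin{prop}
There are fixed Schwartz data $(\tu_0,\tb_0)$, and a family $v_0=v_{0,\ee}$ bounded in every
$H^m(\R^3)$, such that for $c_0=0$ the pair $(v-W_\ee,d)$ does not tend to zero in
$L^\infty(0,1;\dH^{1/2})$ as $\ee\to0$.
\end{prop}

\pf Choose real $\phi,\zeta_0\in\mathcal S(\R^2)$ with $\n_h^\perp\phi\cdot\n_h\zeta_0\not\equiv0$.
Choose a real $\chi\in\mathcal S(\R)$ with $\|\chi\|_{L^2}=1$ and spectrum in $[-1,1]$. Put
$\chi_\ee(x_3)=\ee\chi(\ee^2x_3)$ and
$$
\tu_0=0,\qquad\tb_0=\zeta_0e_3,\qquad v_0=\chi_\ee(x_3)\,(\n_h^\perp\phi,0).
$$
Then $\tu=0$, $c=0$ and $\tb=\zeta e_3$ with $\zeta=e^{\nu't\D_h}\zeta_0$. The strong solution is
global for small $\ee$ by Theorem \ref{ThStrong}.

Let $w=e^{\nu t\D_h}v_0$. On the spectrum of $v_0$ we have $|\xi_3|\leq\ee^2$. So for $t\leq1$,
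$$
|\widehat W_\ee-\widehat w|\leq\Big(\nu\xi_3^2+\frac{|\xi_3|}{\ee|\xi|}\Big)|\widehat v_0|
\leq C\ee\,(1+|\xi_h|)\,|\widehat\phi(\xi_h)|\,|\widehat{\chi_\ee}(\xi_3)| .
$$
Thus $W_\ee-w\to0$ in $L^\infty(0,1;H^m)$ for every $m$.

Suppose that the proposition fails for these data. Then $v-w$ and $d$ tend to zero in
$L^\infty(0,1;\dH^{1/2})\subset L^\infty(0,1;L^3)$. The third component of the equation for $d$ is
$$
\p_td^3-\nu'\D d^3=\dv_h\big(-\zeta v^h+v^3d^h-d^3v^h\big).
$$
Test it against $\Phi=\chi_\ee(x_3)\,\theta(t,x_h)$, with
$\theta\in\mathcal C_c^\infty(]0,1[\times\R^2)$. Uniformly in $t$ and $\ee$, the functions
$(\p_t+\nu'\D)\Phi$ and $\zeta\n_h\Phi$ are bounded in $L^2(\R_{x_3};L^{4/3}(\R^2))\subset\dH^{-1/2}$,
while $\n_h\Phi$ and $v$ are bounded in $L^3$. So every term containing $d$ or $v-w$ tends to zero,
and therefore so does
$$
\iint\zeta\,w^h\cdot\n_h\Phi\,dx\,dt=-\iint\theta\;\n_h^\perp e^{\nu t\D_h}\phi\cdot\n_h\zeta\,dx_h\,dt .
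$$
The right-hand side does not depend on $\ee$, and it is nonzero for a suitable $\theta$ supported near
$t=0$. This is a contradiction. $\blacksquare$

\medskip
For the same data, the norm of $w$ in $L^p(0,1;L^r(\R^2_{x_h};L^2(\R_{x_3})))$ is positive and
independent of $\ee$. So the norm of $W_\ee$ in that space does not tend to zero, contrary to
\cite[Proposition 6.7]{CN}. These data vary so slowly in $x_3$ that rotation does not disperse them.
They are nevertheless small in $L^r(\R^3)$ for every $r>2$, which is why the Lebesgue norms used in
our proof are unaffected.

\end{document}
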